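\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Resolvability in $E_{\gamma}$ without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the one-shot achievability bound of Liu, Cuff and Verd\'u for channel resolvability in the excess information and $E_\gamma$ metrics. A single inequality, obtained by adding one codeword to the random codebook, is applied to a ramp function and to a step function. No typical set, truncation or variance computation is involved. The resulting bound has two free parameters instead of four and implies the original one for every choice of its parameters. For $E_\gamma$ itself the ramp alone yields a bound with one term and no free parameter. We also derive the single-letter tradeoff between the randomness rate and the exponent of $\gamma$, including its converse.
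\end{abstract}

\section{Introduction}
A channel driven by a codeword picked at random from a large enough codebook produces an output that is hard to distinguish from a prescribed target. Wyner used this fact in his work on common information \cite{wyner}, and Han and Verd\'u made the required rate, the \emph{resolvability}, a subject in its own right \cite{hv}. One-shot versions in total variation are due to Hayashi \cite{hayashi} and Cuff \cite{cuff}. Liu, Cuff and Verd\'u \cite{lcv} relaxed the requirement, asking only that the likelihood ratio of the output to the target rarely exceed a threshold $\gamma$. Their main theorem \cite[Theorem~2]{lcv} bounds the probability that it does, and it underlies their results on lossy compression and wiretap channels.

The proof is omitted in \cite{lcv}. It appears in the journal version \cite[Section~IV]{journal}, under the name \emph{softer-covering lemma}, and we know of no simpler one in the literature. That proof singles out the transmitted codeword and splits the others into two groups, according to whether their information density exceeds a cutoff. One group is controlled by Markov's inequality, and the other by a variance computation and Chebyshev's inequality. Each piece receives its own share of the threshold $\gamma$.

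In this paper the codebook is never split. At a fixed output symbol the likelihood ratio is a sum $W=Y_1+\dots+Y_L$ of i.i.d.~nonnegative terms, one per codeword. If $Y_0$ is the term of one additional codeword, then symmetry gives
\begin{align*}
\Ex[Wh(W)]\le L\,\Ex[Y_0\,h(W+Y_0)]
\end{align*}
for nondecreasing $h$. Two choices of $h$ prove the theorem in a stronger form. The cutoff disappears from the argument, and it enters only when we weaken our bound to match that of \cite{lcv}.

The ingredients have a history. The displayed inequality is the size-bias coupling for independent sums \cite{gr,agk}. Ghosh and Goldstein \cite{gg} and Arratia and Baxendale \cite{ab} derived tail bounds from it when the coupling is bounded, which here it need not be. Ramp functions are a standard device in Stein's method \cite{cgs}. Singling out one codeword by symmetry, and the union bound that separates it from the rest, are already in \cite{journal}; the former also drives the relative entropy bounds of \cite{hayashi,hk}. Our contribution is the observation that the same symmetry, tested against a ramp, does all of the remaining work.

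Other routes to soft covering include the Poisson matching lemma \cite{la} and Wilde's recent reduction of the optimal test to a single position by a second moment bound \cite{wilde}. Both concern total variation (trace distance in \cite{wilde}). Capped expectations of a likelihood ratio, like the one in our bound, also govern the importance sampling estimates of Block and Shetty \cite{bs}, who obtain them by truncation.

Section~\ref{s_ach} contains the new proof and its consequence for memoryless channels. Section~\ref{s_conv} supplies the converses, so that the asymptotic result announced in \cite{lcv} is proved here as well.

\section{Preliminaries}
Alphabets are standard Borel spaces, $\log$ and $\exp$ have a common base, and $[t]^+:=\max\{t,0\}$.

\subsection{Excess Information and $E_\gamma$ Metrics}
For distributions $P\ll\pi$ with $w={\rm d}P/{\rm d}\pi$, and for $\gamma>0$, the \emph{excess information} is
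\begin{align}
\bar F_\gamma(P\|\pi):=P(w>\gamma)=\int w\,1\{w>\gamma\}\,{\rm d}\pi .
\end{align}
The $E_\gamma$ metric \cite{ppv} is
\begin{align}
E_\gamma(P\|\pi)&:=\sup_{\mathcal A}\{P(\mathcal A)-\gamma\pi(\mathcal A)\}\label{e_sup}\\
&\phantom{:}=\int[w-\gamma]^+{\rm d}\pi\le\bar F_\gamma(P\|\pi).\label{e_int}
\end{align}
Definition \eqref{e_sup} makes sense even without absolute continuity, and $E_1$ is half of the $\ell_1$ distance.

\subsection{Random Codebooks}
Fix a target $\pi_X$ and a joint distribution $Q_{UX}=Q_UQ_{X|U}$. The bound of \cite{lcv} is stated in terms of the densities
\begin{align}
f(u,x):=\frac{{\rm d}Q_{X|U=u}}{{\rm d}\pi_X}(x),\quad
g(x):=\frac{{\rm d}Q_X}{{\rm d}\pi_X}(x),
\end{align}
so we assume, as is implicit there, that $Q_{UX}\ll Q_U\times\pi_X$. We take $g(x)=\int f(u,x)\,{\rm d}Q_U(u)$. Throughout, $(U,X)\sim Q_{UX}$, and the information density is
\begin{align}
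\imath:=\imath_{U;X}(U;X)=\log\frac{f(U,X)}{g(X)}.
\end{align}
A codebook $\mb c=(c_1,\dots,c_L)$ induces the output distribution
\begin{align}
P_{X(\mb c)}:=\frac1L\sum_{l=1}^LQ_{X|U=c_l},
\end{align}
whose density with respect to $\pi_X$ is $W(x):=\frac1L\sum_{l=1}^Lf(c_l,x)$. In a \emph{random codebook} the codewords are i.i.d.~according to $Q_U$.\footnote{The statement in \cite{lcv} has $Q_X$ at this point, an evident misprint.}

\section{Achievability Bounds on Excess Information}\label{s_ach}
The second inequality below is \cite[Theorem~2]{lcv}.

\begin{thm}\label{t_main}
Let $\mb c$ be a random codebook of size $L$. If $\gamma=\beta+\lambda+a$ with $\beta,\lambda,a>0$, then
\begin{align}
\Ex[\bar F_\gamma(P_{X(\mb c)}\|\pi_X)]
&\le\Pb[g(X)>\beta\text{ or }f(U,X)>aL]\nonumber\\
&\quad+\frac\beta\lambda\,\Ex\min\left\{1,\frac{\beta\exp(\imath)}{L\lambda}\right\}.\label{e_new}
\end{align}
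In particular, for $\epsilon,\sigma>0$, $\gamma>\epsilon+\sigma$, $0<\delta<1$ and $\tau\in\mathbb R$,
\begin{align}
\Ex[\bar F_\gamma(P_{X(\mb c)}\|\pi_X)]
&\le\Pb[g(X)>\gamma-\sigma-\epsilon]\nonumber\\
&\quad+\Pb[f(U,X)>\delta L\sigma]\nonumber\\
&\quad+\frac{\exp(\tau)(\gamma-\sigma-\epsilon)^2}{L(1-\delta)^2\sigma^2}\nonumber\\
&\quad+\frac{\gamma-\sigma-\epsilon}{\epsilon}\,\Pb[\imath>\tau].\label{e_old}
\end{align}
\end{thm}

\begin{proof}
Fix $x$ with $g(x)<\infty$, and write $g$ and $W$ for $g(x)$ and $W(x)$. Draw one more independent codeword $c_0\sim Q_U$ and put $Y_l:=f(c_l,x)/L$. Then $Y_0,\dots,Y_L$ are i.i.d.~and nonnegative, $W=Y_1+\dots+Y_L$, and $L\,\Ex[Y_0]=g$. For any nondecreasing $h\colon[0,\infty)\to[0,1]$,
\begin{align}
\Ex[Wh(W)]=L\,\Ex[Y_1h(W)]\le L\,\Ex[Y_0h(W+Y_0)].\label{e_key}
\end{align}
To see the inequality, enlarge $W$ to $W+Y_0$, which is symmetric in $Y_0$ and $Y_1$.

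\emph{The ramp.} As $Y_0$ and $W$ are independent, $g\,\Ex[h(W)]=L\,\Ex[Y_0h(W)]$. Subtracting this from \eqref{e_key} gives
\begin{align}
\Ex[(W-g)h(W)]\le L\,\Ex[Y_0(h(W+Y_0)-h(W))].\label{e_cov}
\end{align}
Take $h(w)=\min\{1,[w-g]^+/\lambda\}$. It vanishes up to $g$, equals $1$ beyond $g+\lambda$, and has slope at most $1/\lambda$. Hence
\begin{align}
\Ex[(W-g)1\{W>g+\lambda\}]\le L\,\Ex[Y_0\min\{1,Y_0/\lambda\}].\label{e_ramp}
\end{align}
The left side is at least $\lambda\,\Pb[W>g+\lambda]$.

\emph{The step.} Suppose $g\le\beta$. Then $W+Y_0>\gamma$ forces $Y_0>a$ or $W>g+\lambda$. So \eqref{e_key} with $h(w)=1\{w>\gamma\}$, followed by \eqref{e_ramp}, gives
\begin{align}
&\Ex[W1\{W>\gamma\}]\nonumber\\
&\quad\le L\,\Ex[Y_01\{Y_0>a\}]+g\,\Pb[W>g+\lambda]\nonumber\\
&\quad\le L\,\Ex\Big[Y_0\Big(1\{Y_0>a\}+\frac\beta\lambda\min\{1,Y_0/\lambda\}\Big)\Big].\label{e_step}
\end{align}
If $g>\beta$, we bound the left side by $\Ex[W]=L\,\Ex[Y_0]$ instead.

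Now integrate over $x\sim\pi_X$. The left side becomes $\Ex[\bar F_\gamma(P_{X(\mb c)}\|\pi_X)]$. On the right, the weight $LY_0=f(c_0,x)$ changes the law of $(c_0,x)$ from $Q_U\times\pi_X$ to $Q_{UX}$. Since $f(U,X)\le\beta\exp(\imath)$ when $g(X)\le\beta$, we obtain \eqref{e_new}.

For \eqref{e_old}, choose $\beta=\gamma-\sigma-\epsilon$, $a=\delta\sigma$ and $\lambda=(1-\delta)\sigma+\epsilon$. The last term of \eqref{e_new} is at most
\begin{align}
\frac{\beta^2\exp(\tau)}{L\lambda^2}+\frac\beta\lambda\,\Pb[\imath>\tau],
\end{align}
and $\lambda$ exceeds both $(1-\delta)\sigma$ and $\epsilon$.
\end{proof}

The simplified bound of \cite[Remark~3]{lcv} follows from \eqref{e_new} with $a=\sigma$ and $\lambda=\epsilon$, on replacing the minimum by $1$. If the goal is $E_\gamma$ rather than $\bar F_\gamma$, the step function is not needed.

\begin{thm}\label{t_one}
For a random codebook of size $L$ and any $\gamma>0$,
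\begin{align}
\Ex[E_\gamma(P_{X(\mb c)}\|\pi_X)]\le\Ex\min\left\{1,\frac{f(U,X)}{L[\gamma-g(X)]^+}\right\},\label{e_one}
\end{align}
where the minimum is $1$ when $g(X)\ge\gamma$.
\end{thm}
\begin{proof}
If $g<\gamma$, then $\Ex[W-\gamma]^+$ is at most the left side of \eqref{e_ramp} with $\lambda=\gamma-g$. Otherwise it is at most $L\,\Ex[Y_0]$. Integrate over $x$ as before.
\end{proof}

\begin{rem}\label{r_tv}
Centering the ramp covers total variation too. Let $\pi_X=Q_X$, so that $g=1$, and use $h(w)=\min\{1,[\frac12+\frac{w-1}\lambda]^+\}$ in \eqref{e_cov}. Since $[w-1]^+\le(w-1)h(w)+\lambda/16$,
\begin{align}
\Ex[E_1(P_{X(\mb c)}\|Q_X)]\le\frac\lambda{16}+\Ex\min\left\{1,\frac{\exp(\imath)}{L\lambda}\right\}.
\end{align}
With $\lambda=4\sqrt{\exp(\tau)/L}$ the right side is at most $\Pb[\imath>\tau]+\frac12\sqrt{\exp(\tau)/L}$. This is the soft-covering lemma of \cite[Corollary~VII.2]{cuff}, with the same constant.
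\end{rem}

We turn to memoryless channels, writing per-letter distributions in sans serif. For $Q_{\sf U}\to Q_{\sf X|U}\to Q_{\sf X}$, abbreviate
\begin{align}
D:=D(Q_{\sf X}\|\pi_{\sf X}),\quad I:=I(Q_{\sf U},Q_{\sf X|U}).
\end{align}
The next statement is \cite[Corollary~4]{lcv}, with its tightness assertion spelled out.

\begin{cor}\label{c_iid}
Let the channel be $Q_{\sf X|U}^{\otimes n}$ and the target $\pi_{\sf X}^{\otimes n}$. Draw $L=\lceil\exp(nR)\rceil$ codewords independently from $Q_{\sf U}^{\otimes n}$, and let $\gamma=\exp(nE)$. The expected values of $E_\gamma$ and $\bar F_\gamma$ both tend to $0$ if
\begin{align}
E>E^*:=D+[I-R]^+,
\end{align}
and both tend to $1$ if $E<E^*$.
\end{cor}
\begin{proof}[Proof of Achievability]
The variables $\log g(X)$ and $\log f(U,X)$ are now sums of $n$ i.i.d.~terms whose negative parts are integrable. By the law of large numbers,
\begin{align}
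\tfrac1n\log g(X)\to D,\quad\tfrac1n\log f(U,X)\to D+I\label{e_lln}
\end{align}
in probability, also when the limits are infinite. Pick $E'\in(E^*,E)$, and apply \eqref{e_new} with $\beta=\exp(nE')$ and $a=\lambda=(\gamma-\beta)/2$. The first term vanishes because $D<E'$ and $D+I<E+R$. The second is at most $\beta/\lambda\to0$. By \eqref{e_int}, the expectation of $E_\gamma$ vanishes as well.
\end{proof}

\section{Converse Bounds}\label{s_conv}
The converses rest on a standard testing argument. It follows the idea sketched in \cite{lcv}, with likelihood ratio thresholds in place of typical sets.

\begin{prop}\label{p_conv}
Fix a codebook $\mb c$ and distributions $\nu_1,\dots,\nu_K$ on $\mathcal X$. Let $\mu\ge\pi_X$ be a finite measure with respect to which all $\nu_k$ and $Q_{X|U=c_l}$ have densities. Let $J$ be equiprobable on $\{1,\dots,L\}$, let $\hat X\sim Q_{X|U=c_J}$ given $J$, and put
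\begin{align}
Z:=\max\left\{\frac1L\frac{{\rm d}Q_{X|U=c_J}}{{\rm d}\mu}(\hat X),\ \max_k\frac{{\rm d}\nu_k}{{\rm d}\mu}(\hat X)\right\}.
\end{align}
Then for all $s>0$,
\begin{align}
E_\gamma(P_{X(\mb c)}\|\pi_X)\ge\Pb[Z>s]-\frac{(K+1)\gamma}{s}.\label{e_conv}
\end{align}
\end{prop}
\begin{proof}
Put $\nu_0:=P_{X(\mb c)}$ and $\mathcal A:=\bigcup_{k=0}^K\{{\rm d}\nu_k/{\rm d}\mu>s\}$. Each density integrates to $1$, so $\pi_X(\mathcal A)\le\mu(\mathcal A)\le(K+1)/s$. Since $\nu_0\ge\frac1LQ_{X|U=c_J}$, the event $Z>s$ implies $\hat X\in\mathcal A$. Now use \eqref{e_sup}.
\end{proof}

\begin{proof}[Proof of Tightness in Corollary~\ref{c_iid}]
Take $\mu=\pi_{\sf X}^{\otimes n}$, $K=1$, $\nu_1=Q_{\sf X}^{\otimes n}$ and $s=\exp(nE')$ with $E<E'<E^*$. Averaged over the codebook, $(c_J,\hat X)\sim Q_{\sf UX}^{\otimes n}$, so $\frac1n\log Z\to E^*$ by \eqref{e_lln}. The expectation of the right side of \eqref{e_conv} therefore tends to $1$, and \eqref{e_int} extends the conclusion to $\bar F_\gamma$.
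\end{proof}

It remains to optimize over all codebooks. For $E\ge0$ define, with $\inf\emptyset=\infty$,
\begin{align}
S(E):=\inf_{Q_{\sf U}\colon D\le E}[D+I-E]^+ .
\end{align}
As in \cite{journal}, rates and exponents are measured up to $o(n)$, and necessity is asserted for finite alphabets. No absolute continuity is assumed in the next theorem.

\begin{thm}\label{t_rate}
Let $E,R\ge0$. Consider codebooks of size $L_n\le\exp(nR+o(n))$ for the channel $Q_{\sf X|U}^{\otimes n}$, and thresholds $1\le\gamma_n\le\exp(nE+o(n))$.
\begin{enumerate}
\item If $R>S(E)$, they can be chosen so that $E_{\gamma_n}(P_{{\sf X}^n(\mb c)}\|\pi_{\sf X}^{\otimes n})\to0$.
\item If $R<S(E)$ and the alphabets are finite, then $E_{\gamma_n}(P_{{\sf X}^n(\mb c)}\|\pi_{\sf X}^{\otimes n})\to1$ for every choice.
\end{enumerate}
\end{thm}
\begin{proof}
1) Some $Q_{\sf U}$ satisfies $D\le E$ and $D+I-R<E$. Then $D+I<\infty$, which gives $Q_{\sf UX}\ll Q_{\sf U}\times\pi_{\sf X}$, and $E^*\le E$. Apply Corollary~\ref{c_iid} with the exponents $E+1/k$ and let $k$ grow slowly with $n$.

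2) For $\eta\ge0$ put $\mu_\eta(x):=\pi_{\sf X}(x)+\eta$. For a distribution $T$ on $\mathcal U$ with output distribution $T_{\sf X}$, put
\begin{align*}
\Phi_\eta(T):=\max\{D(T_{\sf X}\|\mu_\eta),\ D(Q_{\sf X|U}\|\mu_\eta|T)-R\}.
\end{align*}
The hypothesis gives $\Phi_0(T)>E$ for every $T$. The functions $\Phi_\eta$ with $\eta>0$ are continuous and increase to $\Phi_0$ as $\eta\downarrow0$. The open sets $\{\Phi_\eta>E\}$ thus cover the compact simplex, and being nested, one of them does so alone. Fix such an $\eta$ and a number $E'$ with $E<E'<\min_T\Phi_\eta(T)$.

Apply Proposition~\ref{p_conv} with $\mu=\mu_\eta^{\otimes n}$ and $s=\exp(nE')$. Let the $\nu_k$ be the distributions $T_{\sf X}^{\otimes n}$, where $T$ runs over the at most $(n+1)^{|\mathcal U|}$ types of length $n$. The last term of \eqref{e_conv} vanishes. Given that $c_J=u^n$ has type $T$, the output letters are independent, and the sums
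\begin{align*}
\sum_{i=1}^n\log\frac{T_{\sf X}(\hat X_i)}{\mu_\eta(\hat X_i)},\qquad
\sum_{i=1}^n\log\frac{Q_{\sf X|U}(\hat X_i|u_i)}{\mu_\eta(\hat X_i)}
\end{align*}
have means $nD(T_{\sf X}\|\mu_\eta)$ and $nD(Q_{\sf X|U}\|\mu_\eta|T)$. The variance of each is at most
\begin{align*}
n\sum_x\sup_{0<q\le1}q\log^2\frac{q}{\mu_\eta(x)}=O(n),
\end{align*}
uniformly in $u^n$. Now $\log Z$ is at least the first sum, and at least the second sum minus $\log L_n$. Chebyshev's inequality gives $\Pb[Z>s]\to1$.
\end{proof}

\begin{rem}
In part 1 we may take $\gamma_n=\exp(nE)$ exactly if some input distribution has $D<E$ and $I<\infty$. Indeed, mixing a little of it into $Q_{\sf U}$ makes $E^*<E$, because $D$ is convex and $D+I$ is linear in $Q_{\sf U}$. We may also do so if $E=0$, by Remark~\ref{r_tv}. In general the $o(n)$ is needed. For a channel with one input letter, $E=D$, and a log-likelihood ratio of finite positive variance, $E_{\exp(nE)}\to\frac12$ by the central limit theorem.

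Part 2 can fail for infinite alphabets. Let $\pi_{\sf X}$ be the point mass at $0$, and let $Q_{{\sf X|U}=u}={\rm Ber}(1/u)$ for $u=1,2,\dots$. Then $S(E)=\infty$, yet the single codeword $(n^2,\dots,n^2)$ achieves $E_1\le1/n$.
\end{rem}

\section{Discussion}
Inequality \eqref{e_cov} has an operational reading. The ramp is the acceptance probability of a likelihood ratio test with a uniformly random threshold, and one more codeword changes that probability by at most $\min\{1,Y_0/\lambda\}$. Such a test can hardly tell whether the codeword that produced its observation belongs to the codebook, so it can hardly tell $P_{X(\mb c)}$ from $Q_X$. The two branches of this minimum account for the Markov and Chebyshev terms in \eqref{e_old}, which is why no case distinction among codewords is required.

The applications in \cite{lcv} use resolvability only through upper bounds on the expected value of $E_\gamma$. Either \eqref{e_new} or \eqref{e_one} can therefore be substituted into them.

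\end{document}
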